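\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\adeg}{\widehat{\operatorname{deg}}}
\newcommand{\avol}{\widehat{\operatorname{vol}}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\mutot}{\mu_{\mathrm{tot}}}

\begin{document}

\title{Periodic divisors and the Dirichlet property}
\author{Claude}
\date{Autonomous unpublished manuscript}

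\begin{abstract}
Chen and Moriwaki proved that the canonical compactification of an effective divisor in an arithmetic dynamical system has the Dirichlet property under a finiteness condition. We give an elementary proof, free of integral models and of Moriwaki's compactness theorem. It shows that the condition forces the divisor itself to be an eigenvector of an iterate, and that a constant suffices to make the compactification effective. We also derive their numerical criterion on curves over a trivially valued field directly from the Riemann--Roch theorem.
\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $K$ and a normal, geometrically integral, projective $K$-scheme $X$. An \emph{adelic $\RR$-Cartier divisor} $\overline D=(D,g)$ on $X$ consists of an $\RR$-Cartier divisor $D$ and an adelic family $g=(g_v)_{v\in M_K}$ of Green functions of $D$, one for each place of $K$ (see \cite{MoAdelic}). It is \emph{effective}, written $\overline D\geqslant 0$, when $D$ is effective and every $g_v$ is non-negative. Each $s\in\Rat(X)^\times_\RR:=\Rat(X)^\times\otimes_\ZZ\RR$ gives an adelic $\RR$-Cartier divisor $\widehat{(s)}=((s),(-\log|s|_v)_v)$, and $\overline D$ has the \emph{Dirichlet property} when $\overline D+\widehat{(s)}\geqslant 0$ for some $s$.

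Moriwaki \cite{MoD} asked whether pseudo-effectivity implies this property; for $X=\Spec K$ it does, by Dirichlet's unit theorem. Chen and Moriwaki found counterexamples coming from dynamical systems \cite{CM15}, and later a sufficient condition in the same setting \cite{CM17}. Our aim is to simplify the proofs of the two main theorems of \cite{CM17}, and above all of the first.

Consider a surjective $K$-endomorphism $f$ of $X$ and an effective $\RR$-Cartier divisor $D$ with $f^*(D)=dD+(\varphi)$, where $d>1$ is real and $\varphi\in\Rat(X)^\times_\RR$. The \emph{canonical compactification} of $D$ (see \cite{CM15}) is the unique $\overline D=(D,g)$ such that
\begin{equation}\label{eq:canonical}
f^*(\overline D)=d\overline D+\widehat{(\varphi)}.
\end{equation}
We shall use this equation, but not the construction of $g$.

\begin{Theorem}\label{thm:main}
Assume that $\varphi$ lies in a finite-dimensional subspace $V$ of $\Rat(X)^\times_\RR$ with $f^*(V)\subseteq V$. Then:
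\begin{enumerate}
\item $(f^N)^*(D)=d^ND$ for some integer $N\geqslant 1$;
\item $\overline D+\widehat{(c)}\geqslant 0$ for some constant $c\in K^\times_\RR:=K^\times\otimes_\ZZ\RR$.
\end{enumerate}
Thus $\overline D$ has the Dirichlet property. The assumption holds whenever $f^*(D)=dD$.
\end{Theorem}

The assertion on the Dirichlet property is \cite[Theorem~1.1]{CM17}, in the more general form \cite[Theorem~3.6]{CM17} where $D$ need not be ample. The only earlier proof known to us is the original one. It approximates $g$ by Tate's process, makes each approximation effective by an element of $V$, and extracts a convergent subsequence of these elements. The extraction rests on Moriwaki's compactness theorem \cite[Corollary~3.3.2]{MoD}, which is applied after dominating $\overline D$ by a divisor on an integral model and proving that $s\mapsto\widehat{(s)}$ is injective. A further lemma shows that effectivity survives in the limit.

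Assertion (1) makes all of this unnecessary. The iterated pull-backs of $D$ have only finitely many components, so an iterate $F=f^N$ fixes each of them. The coefficients of the $\RR$-principal divisor $(F^*-d^N)^2D$ are then those of $D$ multiplied by squares. Hence they vanish, which gives (1). After adding constants, the Green functions satisfy $g_v\circ F=d^Ng_v$, and a solution of this equation that is bounded below is non-negative.

Two ingredients here are classical. Permuting the components of a totally invariant divisor is a standard step in the study of endomorphisms (see \cite{Zhang} and \cite[Lemma~3.1]{MZ}), and for polarised endomorphisms it is well known that the polarisation determines the multiplicities. The final step is the usual proof that canonical heights are non-negative (see \cite{CS} and \cite[Proposition~4.13]{CM17}), applied at a single place. What we add is that the finiteness condition reduces the theorem to these facts.

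The second theorem of \cite{CM17} concerns a regular integral projective curve $X$ over a trivially valued field $K$. The Berkovich space $X^\an$ is then a tree with root $\eta_0$ and one branch $[\eta_0,x]$ for each $x$ in the set $X^{(1)}$ of closed points; each branch has a coordinate $t\in[0,+\infty]$. An adelic $\RR$-Cartier divisor $(D,g)$ involves a single Green function, and one puts
\[
\mu_x(g):=\inf_{]\eta_0,x[}\frac{g}{t},\qquad
\mutot(g):=\sum_{x\in X^{(1)}}\mu_x(g)[\kappa(x):K].
\]
The remaining definitions are recalled in \S\ref{subsec:curves}.

\begin{Theorem}[{\cite[Theorem~1.2]{CM17}}]\label{thm:curve}
For every adelic $\RR$-Cartier divisor $(D,g)$ on such a curve, $\mu_x(g)\leqslant 0$ for almost all $x$, so that $\mutot(g)$ is defined in $\RR\cup\{-\infty\}$. Moreover:
\begin{enumerate}
\item pseudo-effectivity of $(D,g)$ is equivalent to $\mutot(g)\geqslant 0$;
\item when $\dim_\QQ(\Pic(X)\otimes\QQ)=1$, the Dirichlet property holds for $(D,g)$ exactly when $\mutot(g)\geqslant 0$ and $\mu_x(g)\geqslant 0$ for almost all $x$.
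\end{enumerate}
\end{Theorem}

In \cite{CM17} the divisor $D$ is big and the rank condition is imposed in (1) too; Chen and Moriwaki removed these restrictions in \cite{CM23}. For this theorem our simplification is more modest. The proof of (2) is essentially that of \cite{CM17}. For (1), we replace the Boucksom--Chen theory of filtered linear series \cite{BC}, used in \cite{CM17}, by bounding the integral of a monotone function between two rectangles. The divisor $\sum_x\mu_x(g)[x]$ on which the argument is based appears in \cite{CM23} and in the work of Ohnishi \cite{Ohnishi}, who proves an exact integral formula for the volume in every dimension.

Section~\ref{sec:dynamics} contains the proof of Theorem~\ref{thm:main} and a remark on its hypothesis. Section~\ref{sec:trivial} treats Theorem~\ref{thm:curve}. Neither proof relies on a result of \cite{CM17}.

\subsection*{Conventions and terminology}\mbox{}

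\smallskip\noindent
1. The vector space $\Rat(X)^\times_\RR$ is written multiplicatively. The divisors of its elements are called \emph{$\RR$-principal}. ``Almost all'' means all but finitely many.

\smallskip\noindent
2. An $\RR$-Cartier divisor $E$ is \emph{effective} if it is a non-negative real combination of effective Cartier divisors. The \emph{components} of $E$ are the prime divisors $\Gamma$ with $\ord_\Gamma(E)\neq 0$, and $\Supp(E)$ is their union.

\smallskip\noindent
3. For a place $v$, we write $X_v^\an$ for the complex or Berkovich analytification of $X$ at $v$. It is compact, and its non-empty Zariski open subsets are dense (see \cite[\S\S3.4--3.5]{Berkovich}). A \emph{Green function} of $E$ is a function of the form $u-\log|\theta|_v$, with $u$ continuous, over each Zariski open set on which $E$ has an equation $\theta\in\Rat(X)^\times_\RR$. Using $\log|\theta|_v^2$ instead changes nothing in Section~\ref{sec:dynamics}.

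\section{The Dirichlet property for arithmetic dynamical systems}\label{sec:dynamics}

In this section $K$ is a number field, and $X$, $f$, $\overline D$, $d$, $\varphi$ are as in \eqref{eq:canonical}.

\subsection{Preliminaries}
We record three standard facts with their justifications.

\smallskip\noindent
(a) \emph{An $\RR$-Cartier divisor is determined by its coefficients $\ord_\Gamma$. If $s\in\Rat(X)^\times_\RR$ and all coefficients of $(s)$ are non-negative, then $(s)=0$ and $s\in K^\times_\RR$.}

Indeed, Cartier divisors on $X$ inject into Weil divisors, and the kernel of $s\mapsto(s)$ on $\Rat(X)^\times$ is $K^\times$. Both statements persist after tensoring with the flat $\ZZ$-module $\RR$. In a projective embedding, $(s)$ has degree zero while prime divisors have positive degree, so non-negative coefficients must vanish.

\smallskip\noindent
(b) \emph{If $E$ is effective, every component of $E$ is the image under $f$ of a component of the effective divisor $f^*(E)$.}

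Indeed, $\Supp(f^*(E))=f^{-1}(\Supp(E))$ maps onto $\Supp(E)$. So a component $\Gamma$ of $E$ is contained in the irreducible closed set $f(\Gamma')$ for some component $\Gamma'$ of $f^*(E)$, and $\Gamma=f(\Gamma')$ by dimension.

\smallskip\noindent
(c) \emph{A Green function $g_v$ of an effective divisor is a continuous map $X_v^\an\to\RR\cup\{+\infty\}$, and is bounded below.}

Indeed, one can take local equations $\theta$ that are products of non-negative powers of regular functions. Then $e^{-g_v}=e^{-u}|\theta|_v$ is continuous on the compact space $X_v^\an$.

\subsection{Proof of Theorem~\ref{thm:main}}
Iterating \eqref{eq:canonical} gives, for $n\geqslant 0$,
\begin{equation}\label{eq:iterate}
(f^n)^*(\overline D)=d^n\overline D+\widehat{(\psi_n)},
\qquad \psi_n:=\prod_{i=0}^{n-1}(f^i)^*(\varphi)^{d^{n-1-i}}.
\end{equation}

\medskip
(1) Let $S$ be the set of all components of the divisors $(f^n)^*(D)$, $n\geqslant 0$. As $\psi_n\in V$, each of them is a component of $D$ or of $(s)$ for some $s$ in a fixed basis of $V$. Hence $S$ is finite. By (b) we have $S\subseteq\{f(\Gamma):\Gamma\in S\}$, so by counting $f$ permutes $S$. Choose $N\geqslant 1$ such that $F:=f^N$ satisfies $F(\Gamma)=\Gamma$ for all $\Gamma\in S$, and put $q:=d^N$.

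For $\Gamma\in S$, the map $F^*$ is an injective local endomorphism of the discrete valuation ring $\mathcal O_{X,\Gamma}$, so it multiplies $\ord_\Gamma$ by a ramification index $e_\Gamma$. Write $D=\sum_{\Gamma\in S}a_\Gamma\Gamma$, with $a_\Gamma\geqslant 0$. By the definition of $S$, we obtain
\[
(F^*-q)D=\sum_{\Gamma\in S}(e_\Gamma-q)\,a_\Gamma\Gamma,
\qquad
(F^*-q)^2D=\sum_{\Gamma\in S}(e_\Gamma-q)^2a_\Gamma\Gamma .
\]
The first divisor is $(\psi_N)$, so the second is $(F^*(\psi_N)\psi_N^{-q})$. The second has non-negative coefficients, and is therefore zero by (a). Thus $(e_\Gamma-q)a_\Gamma=0$ for all $\Gamma\in S$, that is, $F^*(D)=qD$.

\medskip
(2) Now $(\psi_N)=0$, so $c:=\psi_N^{1/(q-1)}$ lies in $K^\times_\RR$ by (a) and is fixed by $F^*$. Put $(D,g'):=\overline D+\widehat{(c)}$. By \eqref{eq:iterate},
\[
F^*(D,g')=q\overline D+(q-1)\widehat{(c)}+\widehat{(c)}=q\,(D,g').
\]
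For each place $v$, the number $m_v:=\inf g'_v$ is finite by (c), and
\[
q\,m_v=\inf\,(g'_v\circ F_v^\an)\geqslant m_v .
\]
Since $q>1$, we get $m_v\geqslant 0$. Hence $\overline D+\widehat{(c)}\geqslant 0$.

Finally, if $f^*(D)=dD$, then $\varphi\in K^\times_\RR$ by (a), and the span of $\varphi$ can serve as $V$. \qed

\subsection{A remark on the finiteness condition}
The proof also determines exactly when the theorem applies.

\begin{Corollary}\label{cor:equivalence}
A subspace $V$ as in Theorem~\ref{thm:main} exists if and only if $(f^N)^*(D)=d^ND$ for some $N\geqslant 1$.
\end{Corollary}

\begin{proof}
One implication is Theorem~\ref{thm:main}\,(1). Conversely, if $(f^N)^*(D)=d^ND$, then $\psi_N\in K^\times_\RR$ by (a). The relation $f^*(\psi_N)=\psi_N$ places $(f^N)^*(\varphi)$ in the span of $\varphi,\dots,(f^{N-1})^*(\varphi)$, so this span is stable under $f^*$.
\end{proof}

\begin{Example}
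On $\PP^1_K$ take $f(w)=w^2+a$ with $a\in K$, together with $D=\{w=0\}$, $d=2$ and $\varphi=1+aw^{-2}$. Whether the finiteness condition holds here is left open in \cite[Remark~3.7]{CM17}. It holds only for $a=0$. Indeed, if $a\neq 0$, then $f^{-1}(0)$ has two geometric points, so $f^{-N}(0)$ has at least two for every $N\geqslant 1$, and $(f^N)^*(D)\neq 2^ND$.
\end{Example}

\section{Curves over a trivially valued field}\label{sec:trivial}

From now on $K$ is any field with its trivial absolute value, $X$ is a regular integral projective curve over $K$, and $(D,g)$ is an adelic $\RR$-Cartier divisor on $X$.

\subsection{Green functions and bigness}\label{subsec:curves}
The point of $[\eta_0,x[$ with coordinate $t$ is the absolute value $e^{-t\ord_x(\cdot)}$ of $\Rat(X)$. Every neighbourhood of $\eta_0$ contains almost all branches. On the branch of $x$, we have $-\log|s|=t\ord_x(s)$ for $s\in\Rat(X)^\times_\RR$, so $g-t\ord_x(D)$ is continuous and bounded there.

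Effectivity and the Dirichlet property are defined as over a number field. For an $\RR$-divisor $E$ and for $u\in\RR$, consider the $K$-vector spaces
\begin{align*}
H^0(E)&:=\{s\in\Rat(X)^\times: E+(s)\geqslant 0\}\cup\{0\},\\
\mathcal F^u(D,g)&:=\{s\in\Rat(X)^\times:(D,g-u)+\widehat{(s)}\geqslant 0\}\cup\{0\}.
\end{align*}
The second consists of the $s\in H^0(D)$ with $\sup|s|e^{-g}\leqslant e^{-u}$. Following \cite{CM17}, put
\[
\adeg_+(D,g):=\int_0^{\infty}\dim_K\mathcal F^u(D,g)\,\mathrm du,
\qquad
\avol(D,g):=\limsup_{n\to\infty}\frac{\adeg_+(nD,ng)}{n^2/2}.
\]
One calls $(D,g)$ \emph{big} if $\avol(D,g)>0$, and \emph{pseudo-effective} if its sum with every big adelic $\RR$-Cartier divisor is big. The Riemann--Roch theorem, applied to $\lfloor nE\rfloor$, gives
\begin{equation}\label{eq:RR}
h^0(nE):=\dim_KH^0(nE)=n\max(\deg E,0)+O(1)\qquad(n\to\infty).
\end{equation}

Let $M(g)$ be the formal sum $\sum_x\mu_x(g)[x]$. If its coefficients are finite and almost all zero, it is an $\RR$-divisor of degree $\mutot(g)$.

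\begin{Lemma}\label{lem:slopes}
\begin{enumerate}
\item For every $x$, one has $\mu_x(g)\leqslant\ord_x(D)$.
\item For $s\in\Rat(X)^\times_\RR$, one has $(D,g)+\widehat{(s)}\geqslant 0$ if and only if all coefficients of $M(g)+(s)$ are non-negative.
\item If $g(\eta_0)<0$, then $\mu_x(g)=-\infty$ for every $x$. If $g(\eta_0)>0$, then $M(g)$ is an $\RR$-divisor.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) On the branch of $x$, the function $g/t$ tends to $\ord_x(D)$ as $t\to+\infty$.

(2) The inequality $\mu_x(g)+\ord_x(s)\geqslant 0$ means that $g-\log|s|\geqslant 0$ on $]\eta_0,x[$, and by (1) it implies $\ord_x(D+(s))\geqslant 0$. The union of the open branches is dense in $X^\an$.

(3) As $t\to 0$, the function $g/t$ tends to $-\infty$ in the first case and to $+\infty$ in the second. In the second case it is therefore bounded below on each branch. Moreover $g>0$ near $\eta_0$, hence on almost all branches. Together with (1), this gives $\mu_x(g)=0$ for almost all $x$.
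\end{proof}

\begin{Lemma}\label{lem:big}
The pair $(D,g)$ is big if and only if $g(\eta_0)>0$ and $\mutot(g)>0$.
\end{Lemma}

\begin{proof}
Put $a:=g(\eta_0)$. By Lemma~\ref{lem:slopes}, the space $\mathcal F^{nu}(nD,ng)$ is zero for $u>a$ and equals $H^0(nM(g-u))$ for $u<a$. In particular the volume vanishes if $a\leqslant 0$. Suppose $a>0$ and let $0<u<a$. Since the filtration is decreasing,
\[
nu\,h^0(nM(g-u))\leqslant\adeg_+(nD,ng)\leqslant na\,h^0(nM(g)).
\]
By \eqref{eq:RR},
\[
2u\,\mutot(g-u)\leqslant\avol(D,g)\leqslant 2a\max(\mutot(g),0).
\]
So bigness implies $\mutot(g)>0$. For the converse, each $\mu_x(g-u)$ is an infimum of affine functions of $u$. Hence $u\mapsto\mutot(g-u)$ is finite and concave on $]-\infty,a[$, and thus continuous at $0$. If $\mutot(g)>0$, the lower bound is positive for small $u>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:curve}}
By Lemma~\ref{lem:slopes}\,(1), we have $\mu_x(g)\leqslant 0$ outside $\Supp(D)$. Fix a closed point $p$.

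\medskip
(1) Suppose $\mutot(g)\geqslant 0$. Then $g(\eta_0)\geqslant 0$ by Lemma~\ref{lem:slopes}\,(3). If $(D',g')$ is big, Lemma~\ref{lem:big} gives
\[
(g+g')(\eta_0)>0,\qquad \mutot(g+g')\geqslant\mutot(g)+\mutot(g')>0,
\]
so $(D+D',g+g')$ is big by the same lemma.

Conversely, suppose $(D,g)$ is pseudo-effective. Let $h$ be equal to $1+t$ on the branch of $p$ and to $1$ elsewhere. It is a Green function of $[p]$ with $h(\eta_0)=1$ and $M(h)=[p]$. For $\varepsilon>0$, Lemma~\ref{lem:big} shows that $\varepsilon([p],h)$ is big, and then that $\mutot(g+\varepsilon h)>0$. For every finite set $S\subset X^{(1)}$ containing $\Supp(D)\cup\{p\}$, Lemma~\ref{lem:slopes}\,(1) yields
\[
\sum_{x\in S}\mu_x(g+\varepsilon h)[\kappa(x):K]\geqslant\mutot(g+\varepsilon h)>0 .
\]
As $\varepsilon\downarrow 0$, the quantity $\mu_x(g+\varepsilon h)$ decreases to $\mu_x(g)$, because $h\geqslant 0$ and two infima commute. Hence $\sum_{x\in S}\mu_x(g)[\kappa(x):K]\geqslant 0$. The infimum of these sums over all such $S$ is $\mutot(g)$.

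\medskip
(2) By Lemma~\ref{lem:slopes}\,(1) and (2), each side of the claimed equivalence forces $M(g)$ to be an $\RR$-divisor, so we may assume that it is one. By Lemma~\ref{lem:slopes}\,(2), the Dirichlet property then says that $M(g)$ is $\RR$-linearly equivalent to an effective $\RR$-divisor. Since $\Pic(X)$ has rank one, $M(g)$ is $\RR$-linearly equivalent to a real multiple of $[p]$. So the property holds exactly when $\deg M(g)=\mutot(g)$ is non-negative. \qed

\end{document}
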